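# Sand, Pebbles and Rocks: A Short Proof of the $\widetilde O(\varepsilon^{-1/2})$ Bound for Memory Reallocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farach-Colton, Kuszmaul, Sheffield and Westover proved that there is a resizable memory allocator, for items of arbitrary sizes, with worst-case expected update cost $\widetilde O(\varepsilon^{-1/2})$. We give a short, self-contained proof of this theorem. One algorithm handles all item sizes, with no hierarchy of levels and no separate allocator for tiny items. The proof uses only basic properties of exponential random variables.

## 1. Introduction

### The problem

Fix $\varepsilon\in(0,1)$. Memory is the interval $[0,1]$ and starts empty. Items of arbitrary positive real sizes are inserted and deleted. The update sequence is fixed in advance and revealed online, and the total size $L$ of the live items never exceeds $1-\varepsilon$.

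An *allocator* keeps the live items in non-overlapping intervals, and may move them. The *size* of an update is the size of the item inserted or deleted. Its *cost* is the total size of the items moved, divided by the size of the update. As in [2], an allocator is *resizable* if after every update all items lie in $[0,L+\varepsilon]$.

We prove the main theorem of [2] at full strength.

**Theorem.** *There is a randomized resizable allocator for items of arbitrary sizes such that, for every update sequence, every individual update has expected cost $O(\varepsilon^{-1/2}\log^2(2/\varepsilon))$.*

The space guarantee holds for every outcome of the random choices, and the cost bound is not amortized.

### Previous results

A folklore allocator has cost $O(\varepsilon^{-1})$; see [1, 5]. Kuszmaul [5] achieved expected cost $O(\log\varepsilon^{-1})$ when all items have size at most $\varepsilon^4$.

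Farach-Colton, Kuszmaul, Sheffield and Westover [2] proved the $\widetilde O(\varepsilon^{-1/2})$ bound. Their proof has three parts:

1. An allocator for sizes at least $\varepsilon^5$. It uses $\Theta(\log \varepsilon^{-1})$ nested levels and random rebuild thresholds for each level and size class. Its analysis uses an inductive invariant on the levels and two renewal lemmas.
2. Kuszmaul's allocator, for the tiny items.
3. A modification of the internals of Kuszmaul's allocator, so that its region can shift as the first allocator's region grows and shrinks.

The best known bound is Jin's $O(\log^4\varepsilon^{-1}(\log\log\varepsilon^{-1})^2)$ [4]. His proof builds on the levelled rebuilding scheme of [2], and adds a dynamic bundling of items based on the sunflower lemma. A lower bound of $\Omega(\log\varepsilon^{-1})$ is known for resizable allocators [2] and for general online allocators [4].

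### What is new

Our contribution is the proof; we do not improve on Jin's bound. Two ideas replace the machinery above.

* **Tiny items fill holes.** We call the smallest items, up to total size about $\sqrt\varepsilon$, *sand*. There is little enough sand that we can move all of it often, and enough to fill the holes left by much larger items. The remaining items span a size ratio of only $O(\varepsilon^{-1/2})$, whatever the input. This eliminates parts 2 and 3.
* **A sorting rule replaces the levels.** We lay out the remaining items in order of a random key. A single integral (Lemma 1) replaces the levels, their invariant, their thresholds and the renewal lemmas.

From [2] we keep geometric size classes, substitution within a class, and periodic global rebuilding. Our random clock is a size-weighted version of the randomly initialized counter in [4]. Filling gaps with small items is classical in bin packing [3]. The use of random priorities in Lemma 1 is in the spirit of weighted treaps [6] and of min-hashing, which is also used in [5].

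## 2. Laying out stacks in a line

A *slot* $a$ is a container of positive length $|a|$. Suppose finitely many slots are arranged in stacks. We want to list them so that popping the stacks changes only a short suffix of the list.

Give each slot $a$ an independent exponential random variable $E_a$ of rate $|a|$. Define
$$\operatorname{key}(b)=\min\{E_a : a=b\text{, or } a \text{ is currently above } b \text{ in its stack}\}.$$
The *key order* lists all slots by increasing key, with ties broken by a fixed numbering of the slots.

We use two standard facts. A minimum of independent exponentials is exponential, with rate equal to the sum of their rates. If $X,Y$ are independent exponentials of rates $\alpha,\beta$, then $\Pr[X\le Y]=\alpha/(\alpha+\beta)$.

**Lemma 1.** *Take at most $m$ stacks, each of total length at most $1$, and let $y>0$. Pop a fixed set $D$ of slots, of total length at most $y$, off the tops of the stacks. Then the old and new key orders have a common prefix such that the surviving slots outside it have expected total length at most $my\ln(1+1/y)$.*

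*Proof.* Assume $D\neq\emptyset$, and let $\tau=\min_{a\in D}E_a$. Every slot of $D$ had key at least $\tau$, because all slots above it are also in $D$. For a surviving slot, the pops remove only values that are at least $\tau$ from the minimum defining its key. So the slots with key less than $\tau$ are the same before and after, and their keys do not change. These slots form a common prefix.

For a survivor $b$, let $d(b)$ be the total length of $b$ and the survivors above it. The new key of $b$ is exponential of rate $d(b)$. It is independent of $\tau$, which is exponential of rate at most $y$. So $b$ lies outside the prefix with probability at most $y/(y+d(b))$.

Within one stack, the intervals $(d(b)-|b|,\,d(b)]$ are disjoint subsets of $[0,1]$. That stack therefore contributes at most
$$\sum_b |b|\,\frac{y}{y+d(b)}\;\le\;\int_0^1\frac{y}{y+z}\,dz\;=\;y\ln(1+1/y).$$
Summing over the stacks proves the lemma. ∎

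## 3. The allocator

Set
$$k=\big\lceil\sqrt{2/\varepsilon}\,\big\rceil\ge 2,\qquad \delta=1/k,\qquad m=\lceil k\log_2k\rceil .$$
Then $2\delta^2\le\varepsilon$.

The plan is to start afresh whenever the updates have accumulated size $\delta$, and to fill holes whenever they have accumulated size $\delta^2$. If each hole is filled except for a $\delta$ fraction, the wasted space stays below $2\delta^2$.

The allocator keeps a pointer $F$, with all items inside $[0,F]$. It uses two procedures.

**Classify.** This procedure discards all old labels and slots and creates new ones. It moves nothing.

* List the live items by increasing size, breaking ties by arrival time. The longest prefix of total size at most $2\delta$ is the *sand*.
* If any items remain, let $s$ be the size of the first one. The remaining items of size less than $s/\delta$ are *pebbles*, and the others are *rocks*. Assign each pebble and each rock its own slot, of length equal to its size.
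* For $i\ge0$, the pebble slots with lengths in $[s(1+\delta)^i,\,s(1+\delta)^{i+1})$ form a stack, sorted with the shortest on top. Draw fresh variables $E_a$ for these slots, as in Section 2.

Since $(1+\delta)^k\ge2$, we have $(1+\delta)^m\ge 1/\delta$. So there are at most $m$ nonempty stacks. Items inserted later are labelled *new* until the next Classify.

**Pack.**

* Starting at $0$, lay out contiguously all rock slots, occupied or not, in a fixed order. Follow them with the current pebble slots in key order. Each rock and pebble sits at the left end of its slot.
* Gather all the live sand. Take in turn each rock slot whose rock has been deleted, and fill it from the left with sand until the next sand item does not fit or none remains.
* Place the leftover sand and the new items contiguously after the slots. Set $F$ to the end of this layout.

**Updates.** The allocator has a *clock*, whose initial value is uniform in $[0,\delta)$. An update of size $x$, whether an insertion or a deletion, advances the clock from its current value $t$ to $t+x$. We say that the update *passes* the numbers in $(t,t+x]$.

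The allocator begins by running Classify and Pack on the empty memory, so $F=0$. It handles an update of size $x$ as follows.

1. For an insertion, place the item at $F$ and increase $F$ by $x$.

   For a deletion, remove the item. If it is a pebble, also pop the top slot of its stack. Unless the deleted pebble occupied the popped slot, move that slot's occupant to the left end of the deleted pebble's slot.
2. If the update passes a multiple of $\delta$, run Classify.
3. If the update passes a multiple of $\delta^2$, run Pack.

The pebble moved in step 1 fits, because it comes from the shortest slot of the stack. Hence items never overlap and always lie in $[0,F]$. Since $\delta=k\delta^2$, every Classify is immediately followed by a Pack.

## 4. Analysis

For $h\in\{\delta,\delta^2\}$, the clock has two properties.

* **(C1)** A given update of size $x$ passes a multiple of $h$ with probability $\min(1,x/h)$. This is because the clock value before that update is uniform modulo $h$.
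* **(C2)** A run of consecutive updates, none of which passes a multiple of $h$, has total size less than $h$.

In particular, whenever Pack runs, the updates since the latest Classify have total size less than $\delta$.

**Lemma 2 (space).** *After every update, $F\le L+\varepsilon$.*

*Proof.* Consider the moment just after a Pack. Let $g$, $p$ and $r$ be the total sizes of the sand, pebbles and rocks deleted since the latest Classify. Then $g+p+r<\delta$. All unused space in $[0,F]$ lies in pebble slots or in the slots of deleted rocks.

The pebble slots were exactly full when created. Pebbles never change stacks, so deleting a pebble of size $x$ pops a slot of length at least $x/(1+\delta)\ge(1-\delta)x$. This increases the total unused length of the pebble slots by at most $\delta x$. That total is therefore at most $\delta p$.

Suppose a rock has been deleted. Its size lay between $s/\delta$ and $1$, so $s\le\delta$. By maximality of the sand prefix, the sand originally had total size more than $2\delta-s\ge\delta$. The live sand thus has total size more than $\delta-g>r$. The slots to be filled have total length $r$, so the sand does not run out.

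Every sand item has size at most $s$, so each of these slots is left with less than $s$ unused. This is at most a $\delta$ fraction of the slot's length. The rock slots therefore have at most $\delta r$ unused in total.

Hence $F-L\le\delta(p+r)<\delta^2$ just after a Pack. An update that does not run Pack leaves $F-L$ unchanged if it is an insertion, and increases $F-L$ by its size if it is a deletion. By (C2), after every update we have $F-L<2\delta^2\le\varepsilon$. ∎

Lemma 2 also shows that step 1 always has room for an insertion, since $F+x\le (L+x)+\varepsilon\le1$.

**Lemma 3 (cost).** *Every update has expected cost at most $2+4k+8m\ln k$.*

*Proof.* Fix an update, of size $x$. Step 1 moves at most one item, of size at most $(1+\delta)x\le2x$. All other movement is done by Pack, which can run in two ways.

*Case 1: the update runs Classify and Pack.* By (C1), this has probability at most $x/\delta$. Pack moves total size at most $1$.

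*Case 2: the update runs Pack but not Classify.* By (C1), this has probability $q\le\min(1,x/\delta^2)$.

Condition on an initial clock value for which Case 2 occurs. This determines when each procedure runs, and all the labels, stacks and pops, since none of these depends on the variables $E_a$. Those variables remain independent exponentials.

The previous Pack used the same classification and the same variables $E_a$, and no slot has moved since then. We bound the movement of each kind of item.

* Rocks do not move.
* The sand and the new items have total size at most $2\delta+\delta=3\delta$.
* Pack moves a pebble only if it moves the pebble's slot. Slots in a common prefix of the previous and current key orders stay in place.

To bound the last contribution, note that by (C2) the updates since the previous Pack, including this one, have total size less than $x+\delta^2$. Each of them popped at most one slot, of length at most twice the update's size. So the popped slots have total length at most $y=2(x+\delta^2)$.

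Apply Lemma 1 to the stacks as they stood at the previous Pack. The pebbles moved have expected total size at most
$$my\ln(1+1/y)\le 2my\ln k,$$
where we used $1+1/y\le1+k^2/2\le k^2$.

Finally, $qy=2qx+2q\delta^2\le4x$. Adding step 1 and the two cases, the expected total size moved is at most
$$2x+\frac{x}{\delta}+q\,(3\delta+2my\ln k)\;\le\;(2+k+3k+8m\ln k)\,x .$$
Dividing by $x$ proves the lemma. ∎

**Proof of the Theorem.** By Lemma 2, the allocator is resizable. By Lemma 3, every update has expected cost $O(k\log^2k)=O(\varepsilon^{-1/2}\log^2(2/\varepsilon))$. Neither lemma restricts the item sizes. ∎

## References

[1] M. A. Bender, M. Farach-Colton, S. P. Fekete, J. T. Fineman and S. Gilbert. Cost-oblivious storage reallocation. *ACM Transactions on Algorithms* 13, 2017. arXiv:1404.2019.

[2] M. Farach-Colton, W. Kuszmaul, N. Sheffield and A. Westover. A nearly quadratic improvement for memory reallocation. *SPAA*, 2024. arXiv:2405.12152.

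[3] W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica* 1, 1981.

[4] C. Jin. Memory reallocation with polylogarithmic overhead. arXiv:2602.15417, 2026.

[5] W. Kuszmaul. Strongly history-independent storage allocation: new upper and lower bounds. *FOCS*, 2023.

[6] R. Seidel and C. R. Aragon. Randomized search trees. *Algorithmica* 16, 1996.
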